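\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\baba}{\ba\!\!\ba}
\newcommand{\da}{\downarrow}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[A short proof of the splitter theorem for $2$-polymatroids]{A short proof of the splitter theorem for $3$-connected $2$-polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oxley, Semple, and Whittle extended Seymour's Splitter Theorem to $2$-polymatroids. They showed that if $N$ is a $3$-connected proper s-minor, with at least four elements, of a $3$-connected $2$-polymatroid $M$, then one element can be removed from $M$ so as to keep both $3$-connectivity and a copy of $N$, unless $M$ is a wheel or a whirl. This paper gives a short proof of their theorem. We take $N$ to be maximal, so that each proper minor of $M$ containing $N$ consists of $N$ with pieces attached at its points, and we examine a smallest such piece. The only non-elementary result used is Tutte's Wheels-and-Whirls Theorem for matroids.
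\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Tutte's Wheels-and-Whirls Theorem~\cite{wtt} allows a $3$-connected matroid to be dismantled one element at a time, with only wheels and whirls standing in the way. Seymour's Splitter Theorem~\cite{pds} allows this to be done while a copy of a given $3$-connected minor is retained. Oxley, Semple, and Whittle extended the first of these results to $2$-polymatroids in~\cite{oswww} and the second in~\cite{osws}. The latter paper runs to 95 pages, and we know of no other proof of its main result. Here we give a short one. Gershkoff and Oxley~\cite{go} have proved a companion theorem for connected $2$-polymatroids.

We begin with the definitions needed to state the theorem, writing $x$ for $\{x\}$ when no confusion can arise. A {\it polymatroid} $M$ is a pair $(E,r)$ in which $E$ is a finite set and $r$ is an increasing, submodular, integer-valued function on the subsets of $E$ with $r(\emptyset)=0$. It is a {\it $2$-polymatroid} if $r(x)\le 2$ for all $x$ in $E$. Elements of rank one and two are {\it points} and {\it lines}. The {\it deletion} $M\ba Z$ and the {\it contraction} $M/Z$ have ground set $E-Z$ and give a set $X$ the ranks $r(X)$ and $r(X\cup Z)-r(Z)$, respectively. Put $\lambda(X)=r(X)+r(E-X)-r(E)$. Then $M$ is {\it $2$-connected} if $\lambda(X)\ge 1$ for all non-empty proper subsets $X$ of $E$. It is {\it $3$-connected} if, in addition, no partition $(X,Y)$ of $E$ has $\lambda(X)\le 1$ while both $\max\{|X|,r(X)\}$ and $\max\{|Y|,r(Y)\}$ exceed one.

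We call $M$ {\it compact} if $r(E-x)=r(E)$ for all $x$ in $E$. The {\it compactification} $M^{\flat}$ is the compact polymatroid on $E$ with rank function
$$r^{\flat}(X)=r(X)-\sum_{x\in X}[r(E)-r(E-x)].$$
We abbreviate $(M\ba Z)^{\flat}$ to $M\baba Z$. A pair $\{j,k\}$ of lines is a {\it prickly $3$-separator}, or just {\it prickly}, if $r(\{j,k\})=3$, $\lambda(\{j,k\})=2$, and $r(E-j)=r(E-k)=r(E-\{j,k\})+1$. In that case, the {\it series compression} $M\da k$ has ground set $E-k$, and gives a set $X$ rank $r(X)$ if $r(X\cup k)>r(X)$, and rank $r(X)-1$ otherwise. A {\it c-minor} of a compact $2$-polymatroid is the result of a sequence of contractions and compactified deletions. For an {\it s-minor}, series compressions are allowed too. The main theorem of~\cite{osws} is the following.

\begin{theorem}
\label{mains}
Let $M$ and $N$ be $3$-connected $2$-polymatroids such that $N$ is a proper s-minor of $M$ and $|E(N)|\ge 4$. Then at least one of the following holds.
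\begin{itemize}
\item[(i)] For some element $e$, the contraction $M/e$ is $3$-connected and has an s-minor isomorphic to $N$.
\item[(ii)] For some element $e$, the compactified deletion $M\baba e$ is $3$-connected and has an s-minor isomorphic to $N$.
\item[(iii)] For some prickly pair $\{j,k\}$, each of $M\da j$ and $M\da k$ is $3$-connected and has an s-minor isomorphic to $N$.
\item[(iv)] $M$ is a whirl or the cycle matroid of a wheel, and $r(M)\ge 3$.
\end{itemize}
If none of {\rm (i)--(iii)} holds, then some $3$-connected s-minor of $M$ with $|E(M)|-2$ elements has an s-minor isomorphic to $N$.
\end{theorem}

Our argument also gives the version for c-minors that is proved in~\cite{osws}.

\begin{theorem}
\label{mainc}
Theorem~\ref{mains} remains true when `s-minor' is replaced throughout by `c-minor'.
\end{theorem}

No result of~\cite{oswww} or~\cite{osws} is assumed, nor is Seymour's theorem. We do use Tutte's theorem~\cite{wtt}, in the following form (see also~\cite[Section~8.8]{oxbook}).

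\begin{theorem}
\label{tutte}
Let $M$ be a non-empty $3$-connected matroid such that, for every element $e$, neither $M\ba e$ nor $M/e$ is $3$-connected. Then $M$ has rank at least three and is a whirl or the cycle matroid of a wheel.
\end{theorem}

Several ideas are borrowed. Working with compact polymatroids and their duals follows Jowett, Mo, and Whittle~\cite{jmw}. The reduction to c-minors, the exchange of one element for another on the small side of a $2$-separation, and the closing rank count all appear in~\cite{osws}, and Lemmas~\ref{prickly}, \ref{prickly3}, \ref{twosum}, and~\ref{commute} have counterparts there. Lemma~\ref{uncross} is a two-element relative of the Bixby--Coullard inequality~\cite{bc}. For matroids, working upwards from $N$ to a slightly larger $3$-connected minor goes back to Seymour~\cite{pds}, Truemper~\cite{tru}, and Bixby and Coullard~\cite{bc}. What shortens the proof is the combination of two extremal choices, a maximal $N$ and a smallest $2$-separating set. Together they remove the need for the search for doubly labelled elements and the analysis of $3$-separators that occupy most of~\cite{osws}.

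Sections~\ref{prelim} and~\ref{seps} contain elementary lemmas. Section~\ref{strat} states the result, Theorem~\ref{core}, at the heart of the paper and outlines its proof. In Section~\ref{redc}, we deduce Theorems~\ref{mains} and~\ref{mainc} from it, and Sections~\ref{lobes}--\ref{wheels} prove it.

\section{Preliminaries}
\label{prelim}

Let $Q$ be a polymatroid $(E,r)$. We write $r(X|Z)$ for $r(X\cup Z)-r(Z)$; this cannot increase as $Z$ grows. We say that $Z$ {\it spans} $x$ if $r(x|Z)=0$. For pairwise disjoint sets $X$, $Y$, and $Z$, let
$$\sqcap(X,Y|Z)=r(X|Z)-r(X|Y\cup Z),$$
and let $\sqcap(X,Y)=\sqcap(X,Y|\emptyset)$. This quantity is non-negative and is symmetric in $X$ and $Y$. It obeys the {\it chain rule}
\begin{equation}
\label{chain}
\sqcap(X,Y\cup Y'|Z)=\sqcap(X,Y|Z)+\sqcap(X,Y'|Y\cup Z),
\end{equation}
so it is increasing in each of its first two arguments. The function $\lambda$ is submodular, and $\lambda(X)=\sqcap(X,E-X)$.

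The polymatroid $Q$ is compact exactly when $r(x)=\lambda(x)$ for all $x$. It follows from the definitions that a $2$-polymatroid with at least three elements is $3$-connected if and only if it is compact and
\begin{equation}
\label{three}
\lambda(X)\ge\min\{|X|,|E-X|,2\}\quad\text{for all $X\subseteq E$}.
\end{equation}

Now let $Q$ be a compact $2$-polymatroid. Its {\it dual} $Q^*$ has rank function
$$r^*(X)=\sum_{x\in X}r(x)+r(E-X)-r(E).$$
Substitution shows that $Q^*$ and all contractions of $Q$ are compact $2$-polymatroids, and that $r^*(x)=r(x)$ (see~\cite{jmw}). We write $\sqcap^*$ for $\sqcap_{Q^*}$. For a non-empty set $Y$ with $\lambda(Y)\le 2$, we {\it merge} $Y$ as follows. Replace $Y$ by a single element $y$; for each $V\subseteq E-Y$, give $V$ and $V\cup y$ the ranks $r(V)$ and $r(V\cup Y)$; then compactify. The result is a compact $2$-polymatroid $Q[Y]$. Its new element may be named after any member of $Y$.

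Call two functions on the subsets of $E$ {\it equivalent} if their difference has the form $X\mapsto c+\sum_{x\in X}w(x)$. Equivalent functions give the same values of $\sqcap$ and $\lambda$. A polymatroid is equivalent to its compactification, and equivalent compact polymatroids are equal. Up to equivalence, deleting $x$ restricts $r$ to the sets avoiding $x$; contracting $x$ restricts it to the sets containing $x$; merging $Y$ restricts it to the sets that contain or avoid $Y$; and dualizing replaces it by $X\mapsto r(E-X)$. Consequently, contractions, compactified deletions, and merges of disjoint sets commute, and every c-minor of $Q$ has the form $Q/C\baba D$. Moreover, $Q^{**}=Q$, and duality commutes with merging and interchanges contraction with compactified deletion.

\begin{lemma}
\label{basic}
Let $X$ and $Y$ be disjoint sets in a compact $2$-polymatroid $Q$, and let $x$ be an element not in $X$. Then
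\begin{itemize}
\item[(i)] $\lambda_{Q^*}=\lambda$ and $\sqcap^*(X,Y)=\sqcap(X,Y|E-(X\cup Y))$;
\item[(ii)] $\lambda(X\cup Y)=\lambda(X)+\lambda(Y)-\sqcap(X,Y)-\sqcap^*(X,Y)$;
\item[(iii)] $\lambda_{Q/x}(X)=\lambda(X)-\sqcap(x,X)$ and $\lambda_{Q\baba x}(X)=\lambda(X)-\sqcap^*(x,X)$; and
\item[(iv)] if $Q'=Q/C\baba D$, then $\lambda_{Q'}(X\cap E(Q'))\le\lambda(X)$ and, when $X\cup Y\subseteq E(Q')$, we have $\sqcap_{Q'}(X,Y)=\sqcap(X,Y|C)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) and the equation in (iv) come from substituting the definitions. Part (iii) is the chain rule. The inequality in (iv) follows by applying (iii) repeatedly to $X$ or its complement.
\end{proof}

\begin{lemma}
\label{prickly}
Let $j$ and $k$ be distinct elements of a compact $2$-polymatroid $Q$.
\begin{itemize}
\item[(i)] The pair $\{j,k\}$ is prickly if and only if $j$ and $k$ are lines and $\sqcap(j,k)=1=\sqcap^*(j,k)$. In that case, $Q\da k=Q[\{j,k\}]$, so $Q\da k$ is compact and is isomorphic to $Q\da j$.
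\item[(ii)] If $\lambda(\{j,k\})\ge 2$ and both $\sqcap(j,k)$ and $\sqcap^*(j,k)$ are positive, then $\{j,k\}$ is prickly.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness, $\sqcap^*(j,k)=r(E)-r(E-\{j,k\})$. The first assertion of (i) follows, and Lemma~\ref{basic}(ii) then gives (ii). Let $\{j,k\}$ be prickly, and take $V\subseteq E-\{j,k\}$. Then $r(k|V)\ge 1$ and $r(k|V\cup j)\le 1$. So, in $Q\da k$, the sets $V$ and $V\cup j$ have ranks $r(V)$ and $r(V\cup\{j,k\})-1$. These formulas show that $Q\da k$ is compact and is equivalent to $Q[\{j,k\}]$.
\end{proof}

\begin{lemma}
\label{prickly3}
Let $\{j,k\}$ be prickly in a compact $2$-polymatroid $Q$ having at least five elements. Then $Q$ is $3$-connected if and only if $Q\da k$ is.
\end{lemma}

\begin{proof}
Merging preserves (\ref{three}), which gives one direction. Assume that $Q\da k$ is $3$-connected. Let $(X,Y)$ partition $E$ with $1\le|X|\le|Y|$, so $|Y|\ge 3$. We need to show that $\lambda(X)\ge\min\{|X|,2\}$. If $X\subseteq\{j,k\}$, then $\lambda(X)=2$, so assume otherwise. If $j$ and $k$ are on the same side, apply (\ref{three}) to $Q[\{j,k\}]$. We may now suppose that $j\in X$ and $k\in Y$. Then
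$$\lambda(X\cup k)-\lambda(X)=r(k|X)-r(k|Y-k)\le 1-1=0.$$
After $\{j,k\}$ is merged, each side of $(X\cup k,Y-k)$ still has at least two elements. Hence $\lambda(X)\ge\lambda(X\cup k)\ge 2$.
\end{proof}

\section{Two results for separations}
\label{seps}

The first result contains all that we need about $2$-sums, for which see Mat\'u\v{s}~\cite{fm} and Hall~\cite{hall}. Let $(Y,W)$ partition the ground set of a compact $2$-polymatroid $Q$, and suppose that $\lambda(Y)\le 1$. A {\it selection} in $Y$ is a pair $(y,K)$ with $y\in Y$ and $K\subseteq Y-y$ such that $\sqcap(y,W|K)=1$. By the chain rule, this means that $\sqcap(K,W)=0$ and $\sqcap(K\cup y,W)=1$. {\it Applying} the selection produces $Q/K\baba(Y-(K\cup y))$.

\begin{lemma}
\label{twosum}
With this notation, the following hold.
\begin{itemize}
\item[(i)] If $\lambda(Y)=0$, then $Q/K\baba(Y-K)=Q\baba Y$ for all $K\subseteq Y$.
\item[(ii)] Applying any selection in $Y$ produces $Q[Y]$.
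\item[(iii)] If $K_0\subseteq Y_0\subseteq Y$ where $\sqcap(K_0,W)=0$ and $\sqcap(Y_0,W)=1$, then there is a selection $(y,K)$ with $K_0\subseteq K$ and $K\cup y\subseteq Y_0$. In particular, if $\lambda(Y)=1$, then $Q[Y]$ is a c-minor of $Q$.
\item[(iv)] Suppose that $\lambda(Y)=1$, that $N=Q/C\baba D$ is $2$-connected with at least two elements, and that $|Y\cap E(N)|\le 1$. Then $N$ is a c-minor of $Q[Y]$. If $Y\cap E(N)=\{y\}$, then $(y,C\cap Y)$ is a selection.
\end{itemize}
\end{lemma}

\begin{proof}
For $K\subseteq Y$ and $V\subseteq W$, put $a(K)=\sqcap(K,W)$ and $b(V)=\sqcap(Y,V)$. Each is $0$ or $1$, and each is at least $\sqcap(K,V)$. Submodularity, applied to $K\cup W$ and $Y\cup V$, gives $\sqcap(K,V)\ge a(K)+b(V)-\lambda(Y)$. Thus $\sqcap(K,V)=a(K)b(V)$, that is,
\begin{equation}
\label{product}
r(K\cup V)=r(K)+r(V)-a(K)b(V).
\end{equation}
Hence $Q/K\baba(Y-K)$ is $Q\baba Y$ if $a(K)=0$, and is $Q/Y$ if $a(K)=1$. This proves (i), and also proves (iv) when $Y$ avoids $E(N)$.

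If $(y,K)$ is a selection, then (\ref{product}) shows that neither $r(K\cup V)-r(V)$ nor $r(K\cup y\cup V)-r(Y\cup V)$ depends on $V$. This gives (ii). For (iii), add the elements of $Y_0-K_0$ to $K_0$ one at a time until $a$ becomes $1$. Finally, if $Y\cap E(N)=\{y\}$, then $1\le\lambda_N(y)\le\sqcap(y,W|C\cap Y)\le 1$ by Lemma~\ref{basic}(iv). So $(y,C\cap Y)$ is a selection, and (ii) completes the proof of (iv).
\end{proof}

The second result uncrosses separations of two different minors. Let $e$ and $f$ be distinct elements of a compact $2$-polymatroid $M$, each marked either for compactified deletion or for contraction. Let $M_e$, $M_f$, and $M_{ef}$ be obtained by removing $e$, $f$, and both, as marked. Define
$$\delta(e,f)=\begin{cases}\sqcap^*(e,f),&\text{if both are deleted;}\\ \sqcap(e,f),&\text{if both are contracted;}\\ 0,&\text{otherwise.}\end{cases}$$

\begin{lemma}
\label{uncross}
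Suppose that $f\in Y\subseteq E-e$ and $e\in X\subseteq E-f$. Then
\begin{itemize}
\item[(i)] $\lambda_{M_e}(Y)+\lambda_{M_f}(X)\ge\lambda_M(X\cup Y)+\lambda_{M_{ef}}(X\cap Y)-\delta(e,f)$; and
\item[(ii)] $\lambda_{M_e}(Y)+\lambda_{M_f}(X)\ge\lambda_{M_f}(Y-(X\cup f))+\lambda_{M_e}(X-(Y\cup e))$.
\end{itemize}
\end{lemma}

\begin{proof}
By duality, we may assume that $e$ is deleted. Let $F$ be $\{f\}$ if $f$ is contracted, and be empty otherwise. Partition $E-\{e,f\}$ into $I=X\cap Y$, $S=Y-(X\cup f)$, $T=X-(Y\cup e)$, and the remaining set $O$. As $M$ is compact,
\begin{align*}
\lambda_{M_e}(Y)&=r(I\cup S\cup f)+r(T\cup O)-r(E),\\
\lambda_{M_f}(X)&=r(I\cup T\cup e\cup F)+r(S\cup O\cup F)-r(E)-r(F).
\end{align*}
Add these equations, and apply submodularity to the two first terms and to the two second terms. The sum is at least
$$r(X\cup Y)+r(O)+r(I\cup F)+r(S\cup T\cup O\cup F)-2r(E)-r(F).$$
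This is the right side of (i), since $\delta(e,f)=r(E)-r((E-\{e,f\})\cup F)$. If, instead, we pair each first term with the other second term, we obtain the lower bound
$$r(S\cup F)+r(I\cup T\cup O\cup e\cup F)+r(T)+r(I\cup S\cup O\cup f)-2r(E)-r(F),$$
which is the right side of (ii).
\end{proof}

\section{The strategy of the proof}
\label{strat}

Both main theorems will be derived from the next result.

\begin{theorem}
\label{core}
Let $M$ and $N$ be $3$-connected $2$-polymatroids such that $N$ is a c-minor of $M$ and $4\le|E(N)|\le|E(M)|-2$. Assume that
\begin{itemize}
\item[(H1)] no $3$-connected c-minor $Q$ of $M$ with $|E(N)|<|E(Q)|<|E(M)|$ has a c-minor isomorphic to $N$; and
\item[(H2)] no series compression of $M$ has a c-minor isomorphic to $N$.
\end{itemize}
Then $|E(M)|=|E(N)|+2$, and $M$ is a whirl or the cycle matroid of a wheel, of rank at least three.
\end{theorem}

The proof has three steps. In Section~\ref{lobes}, we use (H1) to show that, once one element has been removed from $M$, every other element outside $N$ lies in a $2$-separating set that meets $E(N)$ in a single point. We call such a set a lobe. By Lemma~\ref{uncross}, two elements with $\delta(e,f)=0$ cannot be attached to the same point of $N$, each in the minor obtained by removing the other.

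In Section~\ref{small}, we take a smallest lobe with more than one element. We show that it is a pair of points, and that it forms a triad or a triangle with the removed element. This triad or triangle yields two further smallest lobes. In Section~\ref{wheels}, a rank count shows that the triangles and triads that arise in this way cover $M$.

\section{The reduction to c-minors}
\label{redc}

\begin{lemma}
\label{commute}
Let $\{j,k\}$ be prickly in a compact $2$-polymatroid $P$, and let $N$ be a c-minor of $P\da k$. Then either $N$ is isomorphic to a c-minor of $P$, or $N=P'\da k$ for some c-minor $P'$ of $P$ in which $\{j,k\}$ is prickly.
\end{lemma}

\begin{proof}
Recall that $P\da k=P[\{j,k\}]$. If the merged element is removed in forming $N$, then $N$ is a c-minor of $P$. Otherwise $N=P'[\{j,k\}]$, where $P'=P/C\baba D$ and $C\cup D$ avoids $\{j,k\}$. Let $R=E(P')-\{j,k\}$. Since $\{j,k\}$ is prickly in $P$,
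$$2\ge r(k|C)\ge r(k|C\cup R)\ge 1\ge r(k|C\cup j)\ge r(k|C\cup R\cup j)\ge 0.$$
If $r(k|C)=r(k|C\cup R)$, then $r(k|C\cup V)$ is the same for all $V\subseteq R$, so $N$ is equivalent, and hence equal, to $P'/k$. Likewise, if $r(k|C\cup j)=r(k|C\cup R\cup j)$, then $N=P'\baba k$. We may therefore assume that the four displayed ranks are $2,1,1,0$. Then $\lambda_{P'}(k)=2$ and $\sqcap_{P'}(j,k)=1=\sqcap^*_{P'}(j,k)$. By symmetry, we may also assume that $\lambda_{P'}(j)=2$. Now apply Lemma~\ref{prickly}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mains}, assuming Theorem~\ref{core}]
Among the $3$-connected proper s-minors of $M$ that have an s-minor isomorphic to $N$, choose $N_1$ with as many elements as possible. If $|E(N_1)|=|E(M)|-1$, then (i), (ii), or (iii) holds, using Lemma~\ref{prickly}(i) in the last case. So assume that $|E(N_1)|\le|E(M)|-2$.

Produce a copy of $N_1$ from $M$ using as few series compressions as possible. Suppose that there is at least one, and that the last takes $P$ to $P\da k$. By Lemma~\ref{commute} and minimality, $N_1\cong P'\da k$ for a series compression of some c-minor $P'$ of $P$. By Lemma~\ref{prickly3}, $P'$ is $3$-connected. As it has $|E(N_1)|+1$ elements, it contradicts the choice of $N_1$. We may thus take $N_1$ to be a c-minor of $M$. The choice of $N_1$ gives (H1) for the pair $(M,N_1)$ and, with Lemma~\ref{prickly3}, it gives (H2). Theorem~\ref{core} now yields (iv) and the final assertion.
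\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainc}, assuming Theorem~\ref{core}]
Choose $N_1$ as above, but with c-minors in place of s-minors. If $|E(N_1)|=|E(M)|-1$, then (i) or (ii) holds. Otherwise $(M,N_1)$ satisfies (H1). If (H2) fails, then (iii) holds by Lemmas~\ref{prickly}(i) and~\ref{prickly3}. If (H2) holds, then Theorem~\ref{core} applies.
\end{proof}

\section{Locating elements in lobes}
\label{lobes}

From now on, $M$ and $N$ satisfy the hypotheses of Theorem~\ref{core}. Note that $M^*$ and $N^*$ then satisfy them too. The symbols $E$, $r$, $\lambda$, $\sqcap$, and $\sqcap^*$ refer to $M$ unless they carry a subscript.

A {\it model} is a pair $(C,D)$ of disjoint subsets of $E$ such that $M/C\baba D\cong N$. When a model is given, we identify $N$ with $M/C\baba D$, and we mark the elements of $C$ for contraction and those of $D$ for deletion. This defines $M_e$, $M_{ef}$, and $\delta(e,f)$ for distinct $e$ and $f$ in $C\cup D$. Everything in this section is relative to an arbitrary model.

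Let $\cQ$ be the set of proper c-minors of $M$ that have $N$ itself, with its labels, as a c-minor. For $Q$ in $\cQ$ and $X\subseteq E(Q)$, Lemma~\ref{basic}(iv) and (\ref{three}) give
\begin{equation}
\label{trace}
\lambda_Q(X)\ge|X\cap E(N)|\quad\text{whenever $|X\cap E(N)|\le 2$}.
\end{equation}
We call $X$ a {\it lobe of $Q$ at $y$} if $X\cap E(N)=\{y\}$ and $\lambda_Q(X)\le 1$. In that case, $\lambda_Q(X)=1$ and $y$ is a point of $N$. Moreover, $X\cap E(Q')$ is a lobe at $y$ of every c-minor $Q'$ of $Q$ that is in $\cQ$.

\begin{lemma}
\label{twolobes}
Let $X$ and $X'$ be lobes at $y$ and $y'$ of a member $Q$ of $\cQ$.
\begin{itemize}
\item[(i)] If $y=y'$, then $X\cup X'$ is a lobe at $y$.
\item[(ii)] If $y\ne y'$, then $\lambda_Q(X\cap X')=0$. If, in addition, $X$ and $X'$ are disjoint, then $\sqcap_Q(X,X')=0=\sqcap^*_Q(X,X')$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\lambda_Q(X\cup X')+\lambda_Q(X\cap X')\le 2$. By (\ref{trace}), the second term is at least $1$ in (i), and the first is at least $2$ in (ii). The last assertion follows from Lemma~\ref{basic}(ii).
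\end{proof}

\begin{lemma}
\label{cover}
Suppose that $Q\in\cQ$ and that $x$ is an element of $Q$ that is not a line of $N$. Then $x$ is in a lobe of $Q$, or $x$ is in a set $X$ that avoids $E(N)$ and has $\lambda_Q(X)=0$.
\end{lemma}

\begin{proof}
We use induction on $|E(Q)|$. If $Q=N$, then $\{x\}$ is a lobe. Otherwise, by (H1), $Q$ has a set $Y$ with $\lambda_Q(Y)<\min\{|Y|,|E(Q)-Y|,2\}$. Since $N$ satisfies (\ref{three}), we may assume, replacing $Y$ by its complement if necessary, that $|Y\cap E(N)|\le\lambda_Q(Y)$.

Suppose that $\lambda_Q(Y)=0$. If $x\in Y$, take $X=Y$. If not, apply induction to $Q\baba Y$, which is in $\cQ$ by Lemma~\ref{twosum}(i). The resulting set has the same connectivity in $Q$ as in $Q\baba Y$, by the chain rule.

Now suppose that $\lambda_Q(Y)=1$, so $|Y|\ge 2$. By Lemma~\ref{twosum}, $Q[Y]$ is in $\cQ$, where the new element is named after the element of $Y\cap E(N)$ if there is one. This new element has connectivity one, so it is not a line of $N$. Apply induction in $Q[Y]$ to the new element if $x\in Y$, and to $x$ otherwise. If the resulting set contains the new element, replace that element by $Y$.
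\end{proof}

\begin{lemma}
\label{connected}
For all $e$ in $C\cup D$, the $2$-polymatroid $M_e$ is $2$-connected.
\end{lemma}

\begin{proof}
If not, then, as $N$ is $2$-connected, some non-empty set $Y$ avoiding $E(N)$ has $\lambda_{M_e}(Y)=0$. Take $f$ in $Y$. By Lemma~\ref{twosum}(i), we may change the model so that one of $e$ and $f$ is deleted and the other is contracted, without changing $M_e$ or $N$. Then $\delta(e,f)=0$. By Lemma~\ref{cover}, $e$ is in a set $X$ with $\lambda_{M_f}(X)\le 1$ and $|X\cap E(N)|\le 1$. Lemma~\ref{uncross}(i) gives $\lambda(X\cup Y)\le 1$. But $X\cup Y$ contains $e$ and $f$ and misses at least three elements of $N$, contradicting (\ref{three}).
\end{proof}

By the last three lemmas, lobes of $M_e$ at different points are disjoint, and every element $x$ of $M_e$ that is not a line of $N$ is in a lobe. Let $\pi_e(x)$ be the point of $N$ at which this lobe is attached. Thus $\pi_e(y)=y$ for each point $y$ of $N$.

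\begin{lemma}
\label{position}
Let $e$ and $f$ be distinct elements of $C\cup D$.
\begin{itemize}
\item[(i)] If $y$ is a point of $N$ and $\sqcap_{M_e}(f,y)$ or $\sqcap^*_{M_e}(f,y)$ is positive, then $\pi_e(f)=y$.
\item[(ii)] If $\pi_e(f)=\pi_f(e)$, then $\delta(e,f)>0$.
\item[(iii)] Let $Y$ be a lobe of $M_e$ at $y$ containing $f$, and let $X$ be a lobe of $M_f$ at $y'$ containing $e$, where $y\ne y'$. Then $Y-(X\cup f)$ is a lobe of $M_f$, and $X-(Y\cup e)$ is a lobe of $M_e$. Moreover, $\lambda_{M_{ef}}(X\cap Y)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{twolobes}(ii). For (ii), take lobes $Y$ of $M_e$ and $X$ of $M_f$ at the same point, with $f\in Y$ and $e\in X$. Then $\lambda(X\cup Y)\ge 2$ by (\ref{three}), and $\lambda_{M_{ef}}(X\cap Y)\ge 1$ by (\ref{trace}). So Lemma~\ref{uncross}(i) gives $\delta(e,f)\ge 1$. In (iii), each term on the right of Lemma~\ref{uncross}(ii) is at least $1$ by (\ref{trace}), so each equals $1$. Finally, apply Lemma~\ref{twolobes}(ii) to the lobes $Y-f$ and $X-e$ of $M_{ef}$.
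\end{proof}

The next lemma is the only place where (H2) is used.

\begin{lemma}
\label{easy}
Let $j$ and $k$ be distinct elements of $M$.
\begin{itemize}
\item[(i)] If $k\in D$, then $j$ does not span $k$.
\item[(ii)] If $\{j,k\}$ is contained in $D$, or in a lobe of $M_e$ for some $e$ in $C\cup D$, then $\sqcap(j,k)=0$ or $\sqcap^*(j,k)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $j$ spans $k$, then $\lambda_{M\baba k}(X)=\lambda(X\cup k)$ whenever $j\in X\subseteq E-k$. So $M\baba k$ satisfies (\ref{three}), and (H1) implies that $k\notin D$.

If (ii) fails, then $\{j,k\}$ is prickly and $M\da k=M[\{j,k\}]$, by Lemma~\ref{prickly}. If $\{j,k\}\subseteq D$, then $N$ is a c-minor of $M[\{j,k\}]$. Suppose instead that $\{j,k\}$ is contained in a lobe $Y$ of $M_e$. Removing $e$ from $M[\{j,k\}]$ and merging the image of $Y$ produces $M_e[Y]$. By Lemma~\ref{twosum}(iii) and (iv), $M_e[Y]$ is isomorphic to a c-minor of $M[\{j,k\}]$, and it has $N$ as a c-minor. Both cases contradict (H2).
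\end{proof}

\section{A smallest lobe}
\label{small}

Consider all choices of a model $(C,D)$, an element $e$ of $C\cup D$, and a lobe $Y$ of $M_e$ with $|Y|\ge 2$. Such choices exist because $|C\cup D|\ge 2$. We call $(e,Y)$ a {\it critical pair} for the model if $|Y|$ is least among all these choices.

Throughout this section, $(e,Y)$ is a critical pair with $e\in D$, and $W=E-(Y\cup e)$. The dual of each result holds for critical pairs with $e\in C$. We have $\sqcap(Y,W)=1$, and selections in $Y$ are taken in $M\baba e$. By Lemma~\ref{twosum}(ii) and (iv), {\it every selection $(y,K)$ in $Y$ gives a model}: treat $W\cup e$ as before, contract $K$, keep $y$, and delete the rest of $Y$. In this model, $Y$ is a lobe of $M\baba e$ at $y$.

\begin{lemma}
\label{key}
Take the model given by a selection $(y,K)$, and let $f$ be in $Y-y$. If $f\in K$, then $\pi_f(e)\ne y$. Whenever $\pi_f(e)\ne y$, we have
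$$\lambda_{M_f}(y)=1\quad\text{and}\quad\lambda_{M_{ef}}(Y-\{f,y\})=0.$$
\end{lemma}

\begin{proof}
If $f\in K$, then $\delta(e,f)=0$, so $\pi_f(e)\ne\pi_e(f)=y$ by Lemma~\ref{position}(ii). Now suppose that $\pi_f(e)\ne y$, and let $X$ be a lobe of $M_f$ containing $e$. By Lemma~\ref{position}(iii), $Y-(X\cup f)$ is a lobe of $M_f$. It is smaller than $Y$, so it equals $\{y\}$. Hence $X\cap Y=Y-\{f,y\}$, and the same lemma gives the second equation.
\end{proof}

\begin{lemma}
\label{skew}
For all $y$ in $Y$, we have $\sqcap(y,W)=0$.
\end{lemma}

\begin{proof}
Assume that $\sqcap(y,W)=1$, and take $f$ in $Y-y$. Then $\sqcap(f,W|y)=0$, so the chain rule gives
\begin{equation}
\label{meet}
\sqcap(f,y)=\sqcap(f,W\cup y)\ge\sqcap(f,W).
\end{equation}

\begin{sublemma}
\label{skew1}
The element $y$ is a line of $M$, and $\sqcap(f,y)>0$.
\end{sublemma}

Suppose that $y$ is a point. Then $W$ spans $y$, so $\sqcap(Y-y,W)=\lambda_{M\baba e}(Y-y)$. This is at most $\sqcap(Y,W)$, so it equals $1$ by Lemma~\ref{connected}. By Lemma~\ref{twosum}(iii), there is a selection whose kept element is in $Y-y$, and $Y-y$ is a lobe in the corresponding model. By minimality, $Y-y=\{f\}$. So $\sqcap(f,W)=1$, and $f$ spans $y$ by (\ref{meet}). But $y$ is deleted in the model given by $(f,\emptyset)$, contradicting Lemma~\ref{easy}(i). Thus $y$ is a line.

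If $\sqcap(f,W)=1$, then $\sqcap(f,y)>0$ by (\ref{meet}). Otherwise $(y,\{f\})$ is a selection, so $\lambda_{M/f}(y)=1$ by Lemma~\ref{key}, and $\sqcap(f,y)=1$ by Lemma~\ref{basic}(iii). Hence \ref{skew1} holds.

Now let $(C,D)$ be the model given by $(y,\emptyset)$, so $\{e,f\}\subseteq D$.

\begin{sublemma}
\label{skew2}
In this model, $\pi_f(e)=y$. Moreover, $\sqcap^*(f,e)>0$, while $\sqcap^*(f,y)=0=\sqcap(f,e)$.
\end{sublemma}

By \ref{skew1} and Lemma~\ref{easy}(ii), $\sqcap^*(f,y)=0$. Thus $\lambda_{M\baba f}(y)=2$, so $\pi_f(e)=y$ by Lemma~\ref{key}. Lemma~\ref{position}(ii) now gives $\sqcap^*(f,e)>0$, and Lemma~\ref{easy}(ii) gives $\sqcap(f,e)=0$. This proves \ref{skew2}.

Let $X$ be a lobe of $M\baba f$ containing $e$ and $y$, and let $Q=M/C\baba(D-e)$. Then $\{e,y\}$ is a lobe of $Q$. In this lobe, either $(y,\{e\})$ or $(e,\emptyset)$ is a selection, according as $\sqcap_Q(e,E(N)-y)$ is $0$ or $1$. By Lemma~\ref{twosum}, $Q/e$ or $Q\baba y$, respectively, is isomorphic to $N$.

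In the first case, use the model $(C\cup e,D-e)$. The lobe $X$ shows that $\pi_f(e)=y$. By the chain rule,
$$\sqcap_{M/e}(f,y)=\sqcap(f,\{e,y\})-\sqcap(f,e)\ge\sqcap(f,y)>0,$$
so $\pi_e(f)=y$ by Lemma~\ref{position}(i). As $\delta(e,f)=0$, this contradicts Lemma~\ref{position}(ii).

In the second case, use the model $(C,(D-e)\cup y)$, in which $e$ takes the place of $y$ as a point of $N$. The lobe $X$ shows that $\pi_f(y)=e$. By the chain rule in $M^*$,
$$\sqcap^*_{M\baba y}(f,e)=\sqcap^*(f,\{e,y\})-\sqcap^*(f,y)\ge\sqcap^*(f,e)>0,$$
so $\pi_y(f)=e$. As $\delta(f,y)=\sqcap^*(f,y)=0$, we again contradict Lemma~\ref{position}(ii).
\end{proof}

By Lemmas~\ref{skew} and~\ref{twosum}(iii), each element of $Y$ is contracted by some selection.

\begin{lemma}
\label{pair}
The set $Y$ has exactly two elements, $f$ and $y$ say. Both $(y,\{f\})$ and $(f,\{y\})$ are selections, and $r(f)=r(y)=1+\sqcap(f,y)$.
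\end{lemma}

\begin{proof}
Take a selection $(y,K)$ and an element $f$ of $K$, and let $R=Y-\{f,y\}$. By Lemma~\ref{key},
\begin{equation}
\label{loose}
\sqcap(R,W\cup y|f)=0.
\end{equation}
Hence $\sqcap(y,W|f\cup R')$ is the same for all $R'\subseteq R$. So $(y,f\cup R')$ is a selection for every such $R'$.

Suppose that $R$ has an element $g$. Applying Lemma~\ref{key} to $g$ and the selection $(y,\{f,g\})$ gives $\sqcap(Y-\{g,y\},W\cup y|g)=0$. Thus, by the chain rule,
$$\lambda_{M\baba e}(Y-y)=\sqcap(g,W\cup y).$$
If this is at most $1$, then $Y-y$ is a lobe in the model given by a selection that contracts $y$. As $|Y-y|\ge 2$, this contradicts minimality. Therefore $\sqcap(g,W\cup y)=2$, so $W\cup y$ spans $g$. By (\ref{loose}), $r(g|f)=r(g|W\cup y\cup f)=0$. But $g$ is deleted in the model given by $(y,\{f\})$, contradicting Lemma~\ref{easy}(i).

We conclude that $Y=\{f,y\}$, and both of the stated pairs are selections. Lemma~\ref{key} gives $\lambda_{M/f}(y)=1=\lambda_{M/y}(f)$, and the last assertion follows from Lemma~\ref{basic}(iii).
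\end{proof}

Label $Y$ so that $y\in E(N)$ in the model with which we began. By Lemmas~\ref{twosum}(iv) and~\ref{skew}, that model is the one given by $(y,\{f\})$. We call the model given by $(f,\{y\})$ the {\it swapped} model.

\begin{lemma}
\label{fan}
There are distinct elements $y'$ and $y''$ of $W$ such that
\begin{itemize}
\item[(i)] in the original model, $\{e,y'\}$ is the only lobe of $M/f$ containing $e$;
\item[(ii)] in the swapped model, $\{e,y''\}$ is the only lobe of $M/y$ containing $e$; and
\item[(iii)] $e$, $f$, $y$, $y'$, and $y''$ are points of $M$, and
$$r(\{e,f,y'\})=r(\{e,y,y''\})=r^*(\{e,f,y\})=r^*(\{f,y\})=2.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=\sqcap(f,y)$, so $s\in\{0,1\}$ by Lemma~\ref{pair}. If $s=1$, then $f$ and $y$ are lines and, by Lemma~\ref{easy}(ii), $\sqcap^*(f,y)=0$, so $\lambda(Y)=3$. If $s=0$, then $\lambda(Y)=2$. Also $\lambda(Y)=\sqcap(Y,W)+\sqcap(Y,e|W)=1+r(e|W)$. Thus
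\begin{equation}
\label{block}
r(e|W)=1+s.
\end{equation}

Let $U\cup e$, where $e\notin U$, be any lobe of $M/f$ containing $e$ in the original model, and let it be attached at $y'$. Choose $U'\cup e$ and $y''$ similarly for $M/y$ in the swapped model. By Lemma~\ref{key}, $y'\ne y$ and $y''\ne f$, so $U$ and $U'$ are contained in $W$. The two models agree on $W$. Hence, by Lemma~\ref{position}(iii), $U$ and $U'$ are lobes of $M\baba e$ at $y'$ and $y''$ in the original model.

\begin{sublemma}
\label{fan1}
Each of $U\cup f$ and $U'\cup y$ spans $e$.
\end{sublemma}

Let $Z=E-(U\cup\{e,f\})$. Then
$$1=\lambda_{M/f}(U\cup e)=\sqcap(U,Z|f)+\sqcap(e,Z|U\cup f).$$
The first term on the right is $\lambda_{M_{ef}}(U)$, which is at least $1$. So the second is zero, that is, $r(e|U\cup f)=r(e|E-e)=0$. By symmetry, \ref{fan1} holds.

\begin{sublemma}
\label{fan2}
The points $y'$ and $y''$ are distinct.
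\end{sublemma}

Suppose not, and let $T=U\cup U'$. By Lemma~\ref{twolobes}, $T$ is a lobe of $M\baba e$ and $\sqcap(T,Y)=0$. By \ref{fan1} and submodularity,
$$2r(T)+r(f)+r(y)=r(T\cup\{e,f\})+r(T\cup\{e,y\})\ge r(T)+r(Y)+r(T\cup e).$$
Hence $r(e|T)\le s$. Since $T\subseteq W$, this contradicts (\ref{block}), and \ref{fan2} follows.

We now know that $U$ and $U'$ are disjoint. By \ref{fan1}, $E-(U\cup e)$ spans $e$, so $\lambda(U)=\lambda_{M\baba e}(U)=1$. By (\ref{three}), $U=\{y'\}$, and $y'$ is a point of $M$. Likewise, $U'$ consists of the point $y''$. This proves (i) and (ii).

It follows that $(f,\{e,y'\})$ is a critical pair in which $f$ is contracted. The dual of Lemma~\ref{pair} gives $r(e)=r(y')=1$. Then (\ref{block}) forces $s=0$, so $f$ and $y$ are points. By (\ref{three}), any two points of $M$ have rank two in both $M$ and $M^*$. With \ref{fan1}, this gives $r(\{e,f,y'\})=r(\{e,y,y''\})=2$. Finally, $\sqcap(Y,W)=1$ implies that $r(W)=r(E)-1$, so $r^*(\{e,f,y\})=2$.
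\end{proof}

\section{Wheels and whirls}
\label{wheels}

\begin{lemma}
\label{gap}
$|E(M)|=|E(N)|+2$.
\end{lemma}

\begin{proof}
By duality, we may take a critical pair $(e,\{f,y\})$ as in Lemma~\ref{fan}, with its original model $(C,D)$. The only lobe of $M/f$ containing $e$ is $\{e,y'\}$. By the dual of Lemma~\ref{fan}(i), applied to the critical pair $(f,\{e,y'\})$, the only lobe of $M\baba e$ containing $f$ is $\{f,y\}$.

Suppose that $C\cup D$ has a third element $g$. Then $g$ is in a lobe $Y_1$ of $M\baba e$ and in a lobe $X_1$ of $M/f$, attached at $w$ and $w'$, say. By the previous paragraph, $f\notin Y_1$ and $e\notin X_1$. Apply Lemma~\ref{uncross}(i) to $E-(Y_1\cup e)$ and $E-(X_1\cup f)$. As $\delta(e,f)=0$, taking complements gives
$$\lambda(X_1\cap Y_1)+\lambda_{M_{ef}}(X_1\cup Y_1)\le 2.$$
Now use (\ref{three}) and (\ref{trace}). If $w=w'$, then $X_1\cap Y_1$ contains $g$ and $w$, so the two terms are at least $2$ and $1$. If $w\ne w'$, they are at least $1$ and $2$. Each case is a contradiction.
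\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Let $A$ be the set of elements $e$ for which some $(e,Y)$ is a critical pair in a model that deletes $e$. Define $B$ in the same way using models that contract $e$, and let $F=A\cup B$. Then $F$ is non-empty. By Lemma~\ref{fan} and its dual, $F$ consists of points.

Take $e$ in $A$, with $f$, $y$, $y'$, and $y''$ as in Lemma~\ref{fan}. Parts (i) and (ii) of that lemma show that $f$ and $y$ are in $B$, and part (iii) shows that they span $e$ in $M^*$. Hence $r^*(F)\le|B|$. Dually, $r(F)\le|A|$.

Next we show that $e\notin B$. The disjoint pairs $\{f,y'\}$ and $\{y,y''\}$ have rank one in $M/e$. If $e\in B$, then, by Lemma~\ref{gap}, a copy of $N$ is obtained from $M/e$ by removing a single element. One of the two pairs survives and has connectivity at most one in that copy, contradicting (\ref{three}). Thus $A$ and $B$ are disjoint. Since $F$ consists of points,
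$$\lambda(F)=r(F)+r^*(F)-|F|\le|A|+|B|-|F|=0.$$
Therefore $F=E$, and $M$ is a matroid. By Lemma~\ref{fan}(iii) and its dual, every element $x$ of $M$ is in both a triangle and a triad. As $|E|\ge 6$, neither $M/x$ nor $M\ba x$ is $3$-connected. Theorem~\ref{tutte} and Lemma~\ref{gap} complete the proof.
\end{proof}

\end{document}
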